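# Distances between classes in $W^{1,n}(\Omega;\mathbb S^n)$ and in $W^{1,p}(\Omega;\mathcal N)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We group the maps of $W^{1,n}(\Omega;\mathbb S^n)$ by their topological singularities and compute the Hausdorff distance between any two classes, for all $n\le\dim\Omega$. This extends a theorem of Brezis, Mironescu and Shafrir ($n=1$) and proves the formula they conjectured for $H^1(B^3;\mathbb S^2)$. We also answer their question on attainment. For general targets and exponents we identify the one-sided distance with a relaxation gap, under a mild condition on either the target or the singularities.

## 1. Introduction

Throughout, $\Omega$ is the interior of a compact connected oriented Riemannian manifold of dimension $N\ge2$ with smooth, possibly empty, boundary. The main example is a smooth bounded domain of $\mathbb R^N$. We fix $1\le n\le N$, put $m=N-n$, and work in
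$$W^{1,n}(\Omega;\mathbb S^n)=\{u\in W^{1,n}(\Omega;\mathbb R^{n+1});\ |u|=1\text{ a.e.}\}.$$
Gradients are measured in the Hilbert–Schmidt norm.

Let $\omega$ be the volume form of $\mathbb S^n$, normalized by $\int\omega=1$. Let $\mathcal Z$ be the space of smooth closed $m$-forms with compact support in $\Omega$. Each map $u$ defines a linear form on $\mathcal Z$,
$$[u](\zeta)=\int_\Omega u^*\omega\wedge\zeta. \tag{1.1}$$
We write $u\sim v$ when $[u]=[v]$. The class of $u$ is $\mathcal E(u)$, and $\mathcal E_0$ is the class of the constants. On exact forms, $[u]$ is the distributional Jacobian. Thus in a ball $u\sim v$ means that $u$ and $v$ have the same topological singularities. For $n=1$ this is the relation of Brezis, Mironescu and Shafrir [9] (see §2.4).

Let $\mathcal I$ be the group of integer multiplicity rectifiable $m$-currents in $\Omega$ of finite mass $\mathbf M$. For $S\in\mathcal I$, let $[S]$ be its restriction to $\mathcal Z$. Set
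$$\Sigma(u,v)=\kappa_n\inf\{\mathbf M(S);\ S\in\mathcal I,\ [S]=[u]-[v]\},\qquad \kappa_n=n^{n/2}|\mathbb S^n|. \tag{1.2}$$
The infimum is the area of a minimal connection between the singularities of $u$ and those of $v$. Note that $\kappa_1=2\pi$ and $\kappa_2=8\pi$. When $v$ is constant we write $\Sigma(u)$.

For sets $\mathcal G,\mathcal F$ of $W^{1,p}$ maps, let $d_p(u,\mathcal F)=\inf_{v\in\mathcal F}\|\nabla(u-v)\|_{L^p}$ and
$$\operatorname{dist}_p(\mathcal G,\mathcal F)=\inf_{u\in\mathcal G}d_p(u,\mathcal F),\qquad \operatorname{Dist}_p(\mathcal G,\mathcal F)=\sup_{u\in\mathcal G}d_p(u,\mathcal F). \tag{1.3}$$

**Theorem 1.1.** *Let $u_0,v_0\in W^{1,n}(\Omega;\mathbb S^n)$. Then*
$$\operatorname{Dist}_n(\mathcal E(u_0),\mathcal E(v_0))^n=\Sigma(u_0,v_0) \tag{1.4}$$
*and, if $n\ge2$,*
$$\operatorname{dist}_n(\mathcal E(u_0),\mathcal E(v_0))=0. \tag{1.5}$$

In particular $\operatorname{Dist}_n$ is symmetric, so it is the Hausdorff distance.

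The two extreme cases were known. For $n=1$, (1.4) is [9, Theorem 1.1], and there (1.5) is replaced by $\operatorname{dist}_1=\frac2\pi\Sigma$. For $\Omega=\mathbb S^n$ there are no singularities, and $\Sigma(u,v)=\kappa_n|\deg u-\deg v|$. In that case (1.4) is a recent theorem of Frank and Ivanisvili [12], and (1.5) is in [15, 8].

In the intermediate range $2\le n<N$, the case $(n,N)=(2,3)$ is discussed in [9, Section 3]. There (1.5) and the inequality "$\le$" in (1.4) are announced, and equality is conjectured. We obtain:

**Corollary 1.2.** *Let $\Omega$ be a ball in $\mathbb R^3$. Let $u_0,v_0\in H^1(\Omega;\mathbb S^2)$ be smooth on $\overline\Omega$ except at finitely many interior points $a_i$, respectively $b_j$, with degrees $d_i$, respectively $d_j'$. Let $L$ be the length of a minimal connection [6] for the charges $(a_i,d_i)$, $(b_j,-d_j')$. Then*
$$\sup_{u\sim u_0}\ \inf_{v\sim v_0}\int_\Omega|\nabla(u-v)|^2=8\pi L.$$
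*The supremum is unchanged if $u$ is required to be smooth away from the $a_i$.*

In [9] the map $v$ is also required to be smooth away from the $b_j$. This can only increase the infimum, so Corollary 1.2 supplies the conjectured lower bound.

The upper bounds in Theorem 1.1 come from dipoles. Let $\mathcal R$ be the set of maps in $W^{1,n}(\Omega;\mathbb S^n)$ that are continuous outside a relatively closed $\mathcal H^m$-null set. It is dense, by [16] for $m=0$ and by [4, 14] for $m\ge1$.

**Proposition 1.3.** *Let $u\in\mathcal R$, $S\in\mathcal I$ and $0<\delta\le1/8$. There are $\tilde u\in\mathcal R$ and $S'\in\mathcal I$, with $\|\tilde u-u\|_{L^\infty}\le\delta$ and $\mathbf M(S-S')\le\delta$, such that:*

*(i) there are $v_k\in\mathcal R$ with $[v_k]=[u]+[S']$, $|\{v_k\ne\tilde u\}|\to0$ and*
$$\limsup_{k\to\infty}\int_\Omega|\nabla(v_k-\tilde u)|^n\le\kappa_n\mathbf M(S)+\delta;$$

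*(ii) if $n\ge2$, there are $u',v'\in\mathcal R$ with $u'\sim u$, $[v']=[u]+[S']$ and $\|\nabla(u'-v')\|_{L^n}\le\delta$.*

Such constructions are classical [6, 3, 1, 13]. This version is proved in the Appendix.

For the lower bound we use explicit maps. Fix $\phi\in C^\infty(\overline\Omega)$ with $\nabla\phi\ne0$ a.e., for instance $\phi=x_1$ in a Euclidean domain. Let $\nu=n+1$, and fix $\alpha\in\mathbb R^\nu$ with rationally independent components. With $\Pi(y)=y/|y|$ and the sine taken componentwise, set
$$u_k=\Pi\Big(u+\frac{\delta}{2\sqrt\nu}\sin(k\phi\,\alpha)\Big). \tag{1.6}$$

**Proposition 1.4.** *Let $u,v_0\in W^{1,n}(\Omega;\mathbb S^n)$ and $0<\delta\le1/8$. Then $u_k\sim u$ and, with $C=C(n)$,*
$$\liminf_{k\to\infty}d_n(u_k,\mathcal E(v_0))\ge(1+C\delta)^{-1}\,\Sigma(u,v_0)^{1/n}.$$

The mechanism here is the "oscillatory pinning" of Frank and Ivanisvili [12]. Every competitor has to follow small fast oscillations, which can then be subtracted from it. The subtraction goes back to [9, Lemma 5.4]. The proof in [12] ends with a bubbling theorem that is specific to $N=n$. We replace it by a truncation and the coarea formula, which apply to arbitrary Sobolev maps in any dimension.

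By (1.4), $d_n(u,\mathcal E_0)^n\le\Sigma(u)$. Open Problem 2 of [9] asks, for $n=1$, whether some domain carries a map with $\Sigma(u)>0$ for which equality holds, and whether some domain carries none. The next result answers both questions, for all $n$.

**Theorem 1.5.** *Let $\Omega\subset\mathbb R^N$ be any smooth bounded domain and $1\le n<N$. There is $u\in W^{1,n}(\Omega;\mathbb S^n)$ with $d_n(u,\mathcal E_0)^n=\Sigma(u)>0$.*

Section 5 deals with $X=W^{1,p}(\Omega;\mathcal N)$. Here $1\le p<\infty$, and $\mathcal N\subset\mathbb R^\nu$ is a smooth compact connected submanifold without boundary. Fix $\eta>0$ such that the nearest point projection $\Pi$ is smooth on the closed $\eta$-neighborhood of $\mathcal N$. For spheres we take $\eta=1/2$.

Write $u\approx v$ if $u$ and $v$ are joined by a finite chain in $X$ whose consecutive terms are at $L^\infty$ distance at most $\eta$. Let $\mathcal C(u)$ be the class of $u$. A nonempty union of such classes is called *saturated*. The classes $\mathcal E(u)$ are saturated, and so are the homotopy classes (path components) of $X$. For $\mathcal N=\mathbb S^1$, the closure of $\mathcal C(u)$ is the class used in [9].

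The role of $\Sigma$ is played by the relaxation gap
$$\Gamma(u,\mathcal F)=\inf\Big\{\liminf_{k\to\infty}\int_\Omega|\nabla v_k|^p;\ v_k\in\mathcal F,\ v_k\to u\text{ a.e.}\Big\}-\int_\Omega|\nabla u|^p\in[0,\infty].$$

We call $\mathcal N$ *rigid* if $V+h\subset\mathcal N$, with $V$ nonempty and open in $\mathcal N$, forces $h=0$. Every real-analytic $\mathcal N$ is rigid, since analytic continuation gives $\mathcal N+h=\mathcal N$. In particular, spheres are rigid.

**Theorem 1.6.** *Let $\mathcal G,\mathcal F\subset X$ be saturated. Assume one of the following:*

*(a) $\mathcal N$ is rigid;*

*(b) $p<N$ and $\mathcal F=\mathcal C(v_0)$, where $v_0$ is continuous on an open set of full measure;*

*(c) $p\ge N$ and $\mathcal F$ is a homotopy class.*

*Then*
$$\operatorname{Dist}_p(\mathcal G,\mathcal F)^p=\sup_{u\in\mathcal G}\Gamma(u,\mathcal F). \tag{1.7}$$

Neither side changes if $\mathcal F$ is replaced by its closure. In (b) and (c) the target is arbitrary. Small oscillations may then pin nothing, for instance on a flat piece of $\mathcal N$, so a different construction is needed.

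**Remark 1.7.** Relaxed energies for sphere-valued maps originate in [5]. When $p=N$, the quantity $\int|\nabla u|^N+\Gamma(u,\mathcal F)$ is the heterotopic energy of Detaille and Van Schaftingen [11]. Its link with $\operatorname{Dist}_N$ was found in [12] for $\Omega=\mathcal N=\mathbb S^N$. Case (c) extends that link to all $\Omega$ and $\mathcal N$.

## 2. Some properties of $\Sigma(u,v)$ and $\mathcal E(u)$

### 2.1. Uniformly close maps

Let $f\in W^{1,n}\cap L^\infty(\Omega;\mathbb R^l)$ and let $\beta$ be a smooth $(n-1)$-form on $\mathbb R^l$. Then
$$\int_\Omega f^*d\beta\wedge\zeta=0,\qquad\forall\,\zeta\in\mathcal Z. \tag{2.1}$$
For smooth $f$ this is Stokes' formula. The general case follows by uniformly bounded approximation in $W^{1,n}$.

**Lemma 2.1.** *If $u,v\in W^{1,n}(\Omega;\mathbb S^n)$ and $\|u-v\|_{L^\infty}<2$, then $u\sim v$.*

*Proof.* On $Y=\{(y,z)\in\mathbb S^n\times\mathbb S^n;\ z\ne-y\}$ the two projections are homotopic. Hence the two pull-backs of $\omega$ differ by an exact form $d\beta$. The map $f=(u,v)$ has values in a compact subset of $Y$. Cut $\beta$ off away from this subset and extend it to $\mathbb R^{2n+2}$. Then $u^*\omega-v^*\omega=f^*d\beta$, and (2.1) applies. ∎

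The same proof works for $\Omega=\mathbb S^1$.

### 2.2. $\Sigma(u,v)$ estimated by level sets

The argument of this subsection comes from [2, 1]. By the Lusin property of Sobolev maps, there is a set $G$ of full measure which is a countable union of compact sets, on each of which $u$ and $\nabla u$ agree with a $C^1$ map and its gradient. Let $S_y(u)$ denote integration over the rectifiable set
$$\{x\in G;\ u(x)=y,\ \operatorname{rank}\nabla u(x)=n\},$$
with the preimage orientation. The product of the $n$ singular values of $\nabla u$ is at most $n^{-n/2}|\nabla u|^n$. The coarea formula therefore gives
$$\int_{\mathbb S^n}\mathbf M(S_y(u)\llcorner A)\,\omega\le\frac1{\kappa_n}\int_A|\nabla u|^n,\qquad \int_{\mathbb S^n}S_y(u)(\zeta)\,\rho(y)\,\omega=\int_\Omega u^*(\rho\omega)\wedge\zeta, \tag{2.2}$$
for Borel sets $A$, test forms $\zeta$ and $\rho\in C^\infty(\mathbb S^n)$. Changing $G$ by a null set affects only a null set of values $y$.

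**Lemma 2.2.** *For a.e. $y$ we have $S_y(u)\in\mathcal I$ and $[S_y(u)]=[u]$. Moreover,*
$$\Sigma(u,v)\le\int_{\{u\ne v\}}\big(|\nabla u|^n+|\nabla v|^n\big). \tag{2.3}$$

*Proof.* By (2.2) the mass of $S_y(u)$ is finite for a.e. $y$. Let $\zeta\in\mathcal Z$. If $\int\rho\omega=0$, then $\rho\omega$ is exact, and the last integral in (2.2) vanishes by (2.1). Hence $y\mapsto S_y(u)(\zeta)$ is a.e. constant. Taking $\rho=1$ shows that the constant is $[u](\zeta)$. The first assertion follows by letting $\zeta$ run through a countable subset of $\mathcal Z$ that is dense for the uniform norm.

Since $\nabla u=\nabla v$ a.e. on $\{u=v\}$, the current $S_y(u)-S_y(v)$ is carried by $\{u\ne v\}$ for a.e. $y$. It is admissible in (1.2). Averaging its mass over $y$ gives (2.3). ∎

Thus $\Sigma$ is finite. By (1.2) it is symmetric and satisfies the triangle inequality. It vanishes exactly when $u\sim v$, because $|S(\zeta)|\le\mathbf M(S)\|\zeta\|_{L^\infty}$.

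### 2.3. A basic inequality

For $h\in\mathbb R^\nu$ put $T_\delta(h)=(1-\delta/|h|)_+\,h$. This map is $1$-Lipschitz, vanishes for $|h|\le\delta$, and satisfies $|T_\delta(h)-h|\le\delta$.

**Lemma 2.3.** *Let $0<\delta\le\eta/4$ and $u,\tilde u,v\in W^{1,p}(\Omega;\mathcal N)$, with $\|u-\tilde u\|_{L^\infty}\le\delta$. Set*
$$A=\{|v-\tilde u|>\delta\},\qquad w=\Pi\big(u+T_\delta(v-\tilde u)\big).$$
*Then $\|w-v\|_{L^\infty}\le\eta$, $w=u$ outside $A$ and, with $C=C(\mathcal N)$,*
$$\begin{aligned}\|\nabla(w-u)\|_{L^p}&\le\|\nabla w\|_{L^p(A)}+\|\nabla u\|_{L^p(A)}\\&\le(1+C\delta)\|\nabla(v-\tilde u)\|_{L^p(A)}+C\|\nabla u\|_{L^p(A)}.\end{aligned} \tag{2.4}$$

*Proof.* The map $W=u+T_\delta(v-\tilde u)$ equals $u$ outside $A$ and satisfies $|W-v|\le2\delta$. So $w$ is well defined and $|w-v|\le4\delta$. At points of $\mathcal N$ the differential of $\Pi$ is an orthogonal projection, whence $\|D\Pi(W)\|\le1+C\delta$. Therefore $|\nabla w|\le(1+C\delta)(|\nabla u|+|\nabla(v-\tilde u)|)$ a.e., which gives (2.4). ∎

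**Corollary 2.4.** *If in addition $\mathcal N=\mathbb S^n$ and $p=n$, then*
$$\Sigma(u,v)^{1/n}\le(1+C\delta)\|\nabla(v-\tilde u)\|_{L^n(A)}+C\|\nabla u\|_{L^n(A)}. \tag{2.5}$$

*Proof.* By Lemma 2.1, $\Sigma(u,v)=\Sigma(u,w)$. Apply (2.3) to the pair $u,w$, and then (2.4). ∎

With $\tilde u=u$, (2.5) shows that $\Sigma(u,v_k)\to0$ whenever $v_k\to u$ in $W^{1,n}$. Hence $\Sigma$ is continuous.

### 2.4. Two special cases

Let $n=1$ and $\Omega\subset\mathbb R^N$. By de Rham's theorem, $u\sim v$ if and only if $2\pi(u^*\omega-v^*\omega)=d\varphi$ for some $\varphi\in W^{1,1}(\Omega;\mathbb R)$. After adding a constant to $\varphi$, this says that $u=e^{i\varphi}v$. So our classes are those of [9]. Comparing (1.4) with [9, Theorem 1.1] shows that $\Sigma(u,v)$ is the quantity denoted there by $\Sigma(u\bar v)$.

In the setting of Corollary 1.2, $\mathcal Z=\{d\psi;\ \psi\in C_c^\infty(\Omega)\}$ and $[u_0](d\psi)=-\sum d_i\psi(a_i)$. The constraint in (1.2) becomes $\partial S=\sum d_j'\delta_{b_j}-\sum d_i\delta_{a_i}$ in $\Omega$. The least mass of such a current is $L$ [6, 2], so $\Sigma(u_0,v_0)=8\pi L$.

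## 3. Proof of Theorem 1.1

### 3.1. An upper bound for $\operatorname{Dist}_n$

**Proposition 3.1.** *For all $u,v_0\in W^{1,n}(\Omega;\mathbb S^n)$ we have $d_n(u,\mathcal E(v_0))^n\le\Sigma(u,v_0)$.*

*Proof.* Both sides are continuous in $u$, so we may assume that $u\in\mathcal R$.

We claim that for $u\in\mathcal R$, $S\in\mathcal I$ and $\varepsilon>0$ there are $w_1\in\mathcal R$ and $S_1\in\mathcal I$ such that
$$[w_1]+[S_1]=[u]+[S],\qquad\mathbf M(S_1)\le\varepsilon,\qquad\|w_1-u\|_{W^{1,n}}\le(\kappa_n\mathbf M(S))^{1/n}+\varepsilon.$$
Take $\tilde u$, $S'$ and $v_k$ from Proposition 1.3(i), and put $S_1=S-S'$. Lemma 2.3, applied to $u,\tilde u,v_k$, gives maps in $\mathcal R$ that are equivalent to $v_k$ and equal to $u$ outside sets $A_k$ with $|A_k|\to0$. By (2.4), such a map serves as $w_1$ if $\delta$ is small and $k$ is large.

Now choose $S$ with $[S]=[v_0]-[u]$. Apply the claim to $(u,S,\varepsilon)$, then to $(w_1,S_1,\varepsilon/2)$, and so on. The resulting sequence $w_j$ has summable increments in $W^{1,n}$. For $\varepsilon<1$ its limit $v$ satisfies
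$$\|\nabla(v-u)\|_{L^n}\le(\kappa_n\mathbf M(S))^{1/n}+C\varepsilon^{1/n}.$$
Since $w_j^*\omega\to v^*\omega$ in $L^1$ and $\mathbf M(S_j)\to0$, we have $[v]=[u]+[S]=[v_0]$. Let $\varepsilon\to0$ and minimize over $S$. ∎

### 3.2. A lower bound for $\operatorname{Dist}_n$

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and let $K\subset\Omega$ be measurable. Call a sequence of maps $t_k:K\to\mathbb T^l$ *equidistributed* if $e^{i\ell\cdot t_k}\rightharpoonup0$ in $L^2(K)$ for every $\ell\in\mathbb Z^l\setminus\{0\}$. The next lemma adapts the pinning argument of [12, Section 5] to a general target.

**Lemma 3.2.** *Let $F:\mathcal N\times\mathbb T^l\to\mathcal N$ be continuous, and assume that for every $y\in\mathcal N$,*
$$F(y,\mathbb T^l)+h\subset\mathcal N\ \Longrightarrow\ h=0. \tag{3.1}$$
*Let $u,u_k,v_k\in W^{1,p}(\Omega;\mathcal N)$, where $u_k=F(u,t_k)$ on $K$ and $(t_k)$ is equidistributed. If $\nabla(v_k-u_k)$ is bounded in $L^p(\Omega)$, then $v_k-u_k\to0$ in $L^1(K)$.*

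*Proof.* The maps $h_k=v_k-u_k$ are bounded in $W^{1,p}\cap L^\infty$. By Rellich's theorem it suffices to show that any subsequential $L^1$ limit $h$ vanishes on $K$. Put
$$H(x,t)=\operatorname{dist}\big(F(u(x),t)+h(x),\,\mathcal N\big).$$
Since $F(u,t_k)+h_k=v_k\in\mathcal N$ on $K$, we have $H(x,t_k(x))\le|h(x)-h_k(x)|$ there.

The function $H$ depends continuously on $(u(x),h(x),t)$, which ranges in a compact set. By the Stone–Weierstrass theorem, $H$ is a uniform limit of finite sums $\sum a_\ell(x)e^{i\ell\cdot t}$ with $a_\ell\in L^\infty$. Hence
$$(2\pi)^{-l}\int_K\int_{\mathbb T^l}H(x,t)\,dt\,dx=\lim_k\int_KH(x,t_k(x))\,dx=0.$$
So $F(u(x),\mathbb T^l)+h(x)\subset\mathcal N$ for a.e. $x\in K$, and (3.1) gives $h(x)=0$. ∎

**Corollary 3.3.** *Let $\mathcal N$ be rigid, $u\in W^{1,p}(\Omega;\mathcal N)$ and $0<\delta\le\eta/4$. Define $u_k$ by (1.6). Then $\|u_k-u\|_{L^\infty}\le\delta$. If $v_k\in W^{1,p}(\Omega;\mathcal N)$ and $\|\nabla(v_k-u_k)\|_{L^p}$ is bounded along a subsequence, then $A_k=\{|v_k-u_k|>\delta\}$ satisfies $|A_k|\to0$ along that subsequence.*

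*Proof.* Take $F(y,t)=\Pi\big(y+\frac\delta{2\sqrt\nu}\sin t\big)$. Then $|F(y,t)-y|\le\delta$. The set $F(y,\mathbb T^\nu)$ contains a neighborhood of $y$ in $\mathcal N$, so (3.1) holds.

Since $\nabla\phi\ne0$ a.e., $\phi$ maps absolutely continuous measures to absolutely continuous measures. Also $\ell\cdot\alpha\ne0$ for $\ell\ne0$. By the Riemann–Lebesgue lemma, $t_k=k\phi\,\alpha$ is equidistributed on $\Omega$. Now apply Lemma 3.2. ∎

*Proof of Proposition 1.4.* Lemma 2.1 gives $u_k\sim u$. Let $\Lambda$ be the lower limit in the statement, which we may assume finite. Along a subsequence, choose $v_k\sim v_0$ with $\|\nabla(v_k-u_k)\|_{L^n}\to\Lambda$. Inequality (2.5) with $\tilde u=u_k$ reads
$$\Sigma(u,v_0)^{1/n}\le(1+C\delta)\|\nabla(v_k-u_k)\|_{L^n(A_k)}+C\|\nabla u\|_{L^n(A_k)}. \tag{3.2}$$
By Corollary 3.3 the last term tends to $0$. ∎

*Proof of (1.4) and of Corollary 1.2.* Combine Propositions 3.1 and 1.4, and let $\delta\to0$. For the corollary use §2.4, and note that the maps (1.6) built from $u_0$ are smooth wherever $u_0$ is. ∎

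**Remark 3.4.** If $p>n$ and $u_0\not\sim v_0$ belong to $W^{1,p}$, then
$$\operatorname{Dist}_p\big(\mathcal E(u_0)\cap W^{1,p},\ \mathcal E(v_0)\cap W^{1,p}\big)=\infty.$$
Otherwise we could take $\nabla(v_k-u_k)$ bounded in $L^p$, and the right side of (3.2) would tend to $0$ by Hölder's inequality. For $n=1$ this was proved in [9].

### 3.3. Proof of (1.5)

Let $0<\delta\le1/8$. Choose $u\in\mathcal R$ with $\Sigma(u,u_0)\le\delta$, and $S\in\mathcal I$ with $[S]=[v_0]-[u]$. Take $u',v'$ from Proposition 1.3(ii). Then $\Sigma(u',u_0)\le\delta$. Since $[v_0]-[v']=[S-S']$, also $\Sigma(v',v_0)\le\kappa_n\delta$. By Proposition 3.1,
$$\operatorname{dist}_n(\mathcal E(u_0),\mathcal E(v_0))\le\delta^{1/n}+\delta+(\kappa_n\delta)^{1/n}.$$
Let $\delta\to0$. ∎

## 4. An equality case: proof of Theorem 1.5

Write the points of $\mathbb S^n$ as $z=(\xi\sin\theta,-\cos\theta)$, with $\xi\in\mathbb S^{n-1}$ and $0\le\theta\le\pi$. Let $e=(0,\dots,0,1)$ and $U=\{\theta>1\}$. Define
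$$f(z)=(\xi\sin\varphi_0,\cos\varphi_0),\qquad\varphi_0=\pi\big(\min\{1,\,3-\theta\}\big)_+.$$
The map $f:\mathbb S^n\to\mathbb S^n$ is Lipschitz, has degree $\pm1$, and is constant on $\{\theta\le2\}$.

**Lemma 4.1.** *There is $C_0=C_0(n)$ with the following property. If $v\in W^{1,n}(\mathbb S^n;\mathbb S^n)$, $\int v^*\omega=0$ and $h=v-f$, then*
$$\kappa_n\le\int_{\mathbb S^n\setminus U}|\nabla h|^n+C_0\int_U|\nabla h|^n. \tag{4.1}$$

*Proof.* Let $a$ be the mean of $h$ over the cap $U$. Since $|f|=|f+h|=1$ and $|a|\le2$,
$$\big|2a\cdot f+|a|^2\big|=\big||f+a|^2-|f+h|^2\big|\le4|h-a|.$$
The functions $1,f_1,\dots,f_{n+1}$ are linearly independent on $U$, because $f(U)=\mathbb S^n$. So the $L^n(U)$ norm of the left side is at least $c|a|$, with $c=c(n)>0$. Together with Poincaré's inequality this gives
$$\|h\|_{L^n(U)}\le C\|\nabla h\|_{L^n(U)}. \tag{4.2}$$

Fix a smooth $\chi:\mathbb S^n\to[0,1]$ with $\chi=0$ outside $U$ and $\chi=1$ on $\{\theta\ge2\}$. Set
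$$w=\Pi\big(f+(1-\chi)h+\chi\,T_{1/4}(h)\big).$$
The argument of $\Pi$ is within $1/4$ of $v$, so $\int w^*\omega=0$ by Lemma 2.1. Therefore
$$\kappa_n=\kappa_n\Big|\int_{\mathbb S^n}(f^*\omega-w^*\omega)\Big|\le\int_{\{w\ne f\}}\big(|\nabla f|^n+|\nabla w|^n\big).$$

Outside $U$ the integrand equals $|\nabla h|^n$. Where $\nabla f\ne0$ we have $\chi=1$, so there $w\ne f$ forces $|h|>1/4$. Thus on $U\cap\{w\ne f\}$ we have $|\nabla f|\le C|h|$, and then $|\nabla w|\le C(|h|+|\nabla h|)$. Now (4.1) follows from (4.2). ∎

*Proof of Theorem 1.5.*

*Step 1. A family of nested spheres.* Choose $M>0$ with $M(1-\cos1)\ge C_0$. For $z\in\mathbb S^n$ and $s\in\mathbb R^m$ with $|s|<5$, put
$$\Psi(z,s)=\big(Ms_1e+r(s)z,\ s_2,\dots,s_m\big)\in\mathbb R^N,\qquad r(s)=(M+1)(6+s_1).$$
The radius grows faster than the center moves, so $\Psi$ is injective. The modulus of its Jacobian is
$$r(s)^n\big(1+M(1-\cos\theta)\big).$$
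After translating and dilating $\Omega$, we may assume that it contains the image of $\Psi$.

Let $B$ be the unit ball of $\mathbb R^m$. For every $h\in W^{1,n}(\Omega;\mathbb R^{n+1})$ we have $|\nabla_z(h\circ\Psi)|\le r(s)\,|\nabla h|\circ\Psi$, and therefore
$$\int_\Omega|\nabla h|^n\ge\int_B\int_{\mathbb S^n}\big(1+M(1-\cos\theta)\big)\,|\nabla_z(h\circ\Psi)|^n\,dz\,ds. \tag{4.3}$$
The map $s\mapsto\Psi(-e,s)$ is an isometry. So $D=\Psi(\{-e\}\times B)$ is a flat disc of area $|B|$.

*Step 2. The map $u$.* Set $u=e$ outside the image of $\Psi$, and
$$u\circ\Psi=(\xi\sin\varphi,\cos\varphi),\qquad\varphi=\pi\Big(\min\Big\{1,\ 3-\theta,\ 1-\frac{(|s|-1)_+}{\theta}\Big\}\Big)_+.$$
Then $u\circ\Psi=f(z)$ for $|s|<1$, and $u\circ\Psi=e$ for $|s|\ge4$. The map $u$ is locally Lipschitz outside $\partial D$, with $|\nabla u|\le C/\operatorname{dist}(\cdot,\partial D)$. As $\partial D$ has codimension $n+1$, we get $u\in W^{1,n}$.

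Let $y=(\xi\sin\pi c,\cos\pi c)$ with $0<c<1$. In the $(m+1)$-dimensional leaf where $\xi$ is fixed,
$$\{\varphi>\pi c\}=\{0<\theta<3-c,\ |s|<1+(1-c)\theta\}.$$
The boundary of this truncated cone consists of the level set $\{u=y\}$ and of $\overline D$. By Stokes' formula and Lemma 2.2, $[u]=\pm[D]$. Hence $\Sigma(u)\le\kappa_n|B|$.

*Step 3. Conclusion.* Let $v\in\mathcal E_0$. For $\rho\in C_c^\infty(B)$, the form $\rho(s)\,ds_1\wedge\dots\wedge ds_m$, transported by $\Psi$, belongs to $\mathcal Z$. Testing $[v]=0$ with these forms shows that $v_s=v\circ\Psi(\cdot,s)$ satisfies $\int_{\mathbb S^n}v_s^*\omega=0$ for a.e. $s\in B$.

By (4.3) and (4.1), $\int_\Omega|\nabla(v-u)|^n\ge\kappa_n|B|$. With Proposition 3.1 and Step 2 we obtain
$$\kappa_n|B|\le d_n(u,\mathcal E_0)^n\le\Sigma(u)\le\kappa_n|B|.\qquad∎$$

## 5. Distances in $W^{1,p}(\Omega;\mathcal N)$

### 5.1. Another formula for $\Gamma$

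**Lemma 5.1.** *If $\mathcal F$ is saturated, then*
$$\Gamma(u,\mathcal F)=\inf\Big\{\liminf_{k\to\infty}\int_\Omega|\nabla(v_k-u)|^p;\ v_k\in\mathcal F,\ v_k\to u\text{ a.e.}\Big\}.$$

*Proof.* Call the right side $\Gamma'$. Let $v_k\in\mathcal F$ be bounded in $W^{1,p}$, with $v_k\to u$ a.e. Lemma 2.3 with $\tilde u=u$ gives $w_k\in\mathcal F$, equal to $u$ outside $A_k=\{|v_k-u|>\delta\}$. We have $w_k\to u$ a.e. and $\int_{A_k}|\nabla u|^p\to0$.

Both $\int|\nabla w_k|^p-\int|\nabla u|^p$ and $\int|\nabla(w_k-u)|^p$ equal $\int_{A_k}|\nabla w_k|^p+o(1)$. So (2.4) yields
$$\max\{\Gamma,\Gamma'\}\le(1+C\delta)^p\liminf_k\int_{A_k}|\nabla v_k|^p.$$
Clearly $\int_{A_k}|\nabla v_k|^p\le\int_\Omega|\nabla(v_k-u)|^p+o(1)$. We claim that also
$$\int_{A_k}|\nabla v_k|^p\le\int_\Omega|\nabla v_k|^p-\int_\Omega|\nabla u|^p+o(1). \tag{5.1}$$
Granting this and minimizing over sequences, we get $\max\{\Gamma,\Gamma'\}\le(1+C\delta)^p\min\{\Gamma,\Gamma'\}$ for all small $\delta$. This proves the lemma.

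To check (5.1), use the $1$-Lipschitz map $P(h)=\min\{|h|,(\delta-|h|)_+\}\,h/|h|$. The maps $f_k=u+P(v_k-u)$ tend to $u$ in $L^1$, and
$$|\nabla f_k|\le\mathbf 1_{\Omega\setminus A_k}|\nabla v_k|+2\cdot\mathbf 1_{\{|v_k-u|>\delta/2\}}|\nabla u|.$$
Lower semicontinuity gives $\|\nabla u\|_{L^p}\le\liminf\|\nabla v_k\|_{L^p(\Omega\setminus A_k)}$, which is (5.1). ∎

Lemma 5.1 implies $d_p(u,\mathcal F)^p\le\Gamma(u,\mathcal F)$. So "$\le$" in (1.7) holds without any of (a)–(c).

For the converse, fix $u\in\mathcal G$ and assume that $\Delta=\operatorname{Dist}_p(\mathcal G,\mathcal F)$ is finite. By Lemma 5.1 it suffices to find, for each small $\varepsilon>0$, a map $w\in\mathcal F$ with
$$\|w-u\|_{L^1}\le C\varepsilon,\qquad\|\nabla(w-u)\|_{L^p}\le\Delta+C\varepsilon. \tag{5.2}$$
In the rest of this section $C$ may depend on $u$ and $\Delta$, but not on $\varepsilon$ or $k$.

### 5.2. Proof of Theorem 1.6 in case (a)

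Define $u_k$ by (1.6) with $\delta=\varepsilon$. Then $u_k\in\mathcal G$, so there are $v_k\in\mathcal F$ with $\|\nabla(v_k-u_k)\|_{L^p}\le\Delta+1/k$. By Corollary 3.3, $|A_k|\to0$. For large $k$, the map $w$ given by Lemma 2.3 for $u,u_k,v_k$ belongs to $\mathcal F$ and satisfies (5.2). ∎

### 5.3. Proof of Theorem 1.6 in cases (b) and (c)

We let $u$ oscillate over the whole of $\mathcal N$, but only inside a sparse array of balls. We then remove the energy of the competitor from these balls.

Let $O\subset\Omega$ be an open set of full measure, on which $v_0$ is continuous in case (b). After deleting the $(N-1)$-skeleton of a triangulation, we may regard $O$ as a bounded open subset of $\mathbb R^N$, with a metric comparable to the Euclidean one. Cubes, balls and error terms below refer to these coordinates.

*Step 1. Oscillations of full amplitude.* There is a smooth map $\Theta:\mathcal N\times[-1,1]^l\to\mathcal N$ such that $\Theta(y,0)=y$ and $\Theta(y,\cdot)$ is onto, for every $y$. Indeed, the step $y\mapsto\Pi(y+\eta\nu^{-1/2}\sigma)$, with $\sigma\in[-1,1]^\nu$, reaches every point of $\mathcal N$ within $\eta\nu^{-1/2}$ of $y$. As $\mathcal N$ is compact and connected, it suffices to compose a fixed number of such steps.

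Choose a compact $K\subset O$ with $|\Omega\setminus K|\le\varepsilon$. Let $Q_i$ be the cubes of side $2\pi/k$, with centers $x_i\in(2\pi/k)\mathbb Z^N$, that meet $K$. For large $k$ they lie in a fixed compact subset of $O$.

The set $E_k=\bigcup_iB(x_i,R/k)$ has measure at most $CR^N$. Fix $R\in(0,\varepsilon)$ so small that, for all large $k$,
$$|E_k|\le\varepsilon,\qquad\|\nabla u\|_{L^p(E_k)}\le\varepsilon. \tag{5.3}$$
Put $\rho=R\exp(-\varepsilon^{-p})$, and take $\chi\in C_c^\infty(B(0,\rho);[0,1])$ with $\chi(0)=1$. If $p=N$ we also require $\|\nabla\chi\|_{L^N}\le\varepsilon$, which is possible because $N\ge2$.

Let $1,\alpha_1,\dots,\alpha_l$ be rationally independent. Define
$$u_k(x)=\Theta\big(u(x),\ \chi(k(x-x_i))\sin(kx^1\alpha)\big)\quad\text{in }Q_i,$$
where $x^1$ is the first coordinate of $x$, and set $u_k=u$ elsewhere. Scaling the second argument of $\Theta$ down to $0$ in small steps shows that $u_k\approx u$. Hence there are $v_k\in\mathcal F$ such that $h_k=v_k-u_k$ satisfies $\|\nabla h_k\|_{L^p}<\Delta+1/k$.

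The phases $(kx,kx^1\alpha)\in\mathbb T^{N+l}$ are equidistributed on $K$. With $\chi$ extended periodically, the map $F(y,t',t'')=\Theta(y,\chi(t')\sin t'')$ is onto $\mathcal N$ for each $y$. Since $\mathcal N$ is compact, (3.1) holds. Lemma 3.2 gives $h_k\to0$ in $L^1(K)$. Consequently, for large $k$, any $w\in X$ that equals $v_k$ outside $E_k$ satisfies the first inequality in (5.2).

*Step 2. The case $p>N$.* A subsequence of $(h_k)$ converges uniformly to some $h$, whose Hölder norm is bounded independently of $\varepsilon$. Since $h=0$ a.e. on $K$, we have $\|h\|_{L^\infty}<\eta$ if $\varepsilon$ is small. Then $v_k\approx u_k\approx u$ for some $k$. So $u\in\mathcal F$, and $w=u$ satisfies (5.2).

*Step 3. Choice of spheres when $p\le N$.* On the annuli $\{\rho/k<|x-x_i|<R/k\}$ we have $v_k=u+h_k$. So the total energy of $v_k$ on them is at most $C$. Since $\int_{\rho/k}^{R/k}dr/r=\varepsilon^{-p}$, we can choose radii $r_i\in(\rho/k,R/k)$, each from a set of positive measure, such that the balls $B_i=B(x_i,r_i)$ satisfy
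$$\sum_ir_i\int_{\partial B_i}|\nabla v_k|^p\le C\varepsilon^p. \tag{5.4}$$
Outside $\bigcup B_i$ we have $v_k-u=h_k$. We fix a large $k$ and modify $v_k$ only inside these balls. In the formulas for $B_i$ we take $x_i$ as the origin.

*Step 4. The case $p<N$.* Fix a chain joining $v_k$ to $v_0$. Choose the $r_i$ so that every term of the chain has a trace in $W^{1,p}(\partial B_i;\mathcal N)$, and consecutive traces differ by at most $\eta$. This excludes only a null set of radii.

For $0<\tau<1$, let $\Phi$ be the identity outside the balls, and in $B_i$ put
$$\Phi(x)=\frac x\tau\ \text{ if }|x|\le\tau r_i,\qquad\Phi(x)=\frac{r_i\,x}{|x|}\ \text{ if }\tau r_i\le|x|\le r_i.$$
Set $w=v_k\circ\Phi$. Composing the whole chain with $\Phi$ gives $w\approx v_0\circ\Phi$. For large $k$ the oscillation of $v_0$ on each $\overline B_i$ is at most $\eta$, so $v_0\circ\Phi\approx v_0$. Thus $w\in\mathcal F$.

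Moreover,
$$\int_{B_i}|\nabla w|^p\le\tau^{N-p}\int_{B_i}|\nabla v_k|^p+\frac{r_i}{N-p}\int_{\partial B_i}|\nabla v_k|^p.$$
By (5.4), the sum over $i$ is at most $C\varepsilon^p$ once $\tau$ is small. With (5.3) this gives (5.2).

*Step 5. The case $p=N$.* We use the following standard facts [16, 10, 7]. Smooth maps are dense in $X$, homotopy classes are open, and homotopic Lipschitz maps lie in the same class. Also, a Lipschitz map $\mathbb S^N\to\mathcal N$ of sufficiently small $N$-energy is null-homotopic.

We may therefore take $v_k$ smooth. There is also $\gamma>0$ such that two Lipschitz maps from a ball to $\mathcal N$, with equal boundary values and energies at most $\gamma$, are homotopic relative to the boundary.

By the choice of $\chi$, and since $\rho<\varepsilon$, for large $k$ we have
$$\int_{B_i}|\nabla u_k|^N\le C\Big(\int_{B_i}|\nabla u|^N+\int_{\mathbb R^N}|\nabla\chi|^N+\rho^N\Big)\le C\varepsilon^N,\qquad\forall\,i.$$
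Call $B_i$ *bad* if $\int_{B_i}|\nabla v_k|^N>\gamma$. For small $\varepsilon$, a bad ball satisfies $\int_{B_i}|\nabla h_k|^N\ge2^{-N}\gamma$. So there are at most $C$ bad balls. In them we keep $w=v_k$. On their union, $\nabla(w-u)-\nabla h_k=\nabla(u_k-u)$ has $L^N$ norm at most $C\varepsilon$.

For each remaining ball, Morrey's inequality on $\partial B_i$ gives
$$\big(\operatorname{osc}_{\partial B_i}v_k\big)^N\le Cr_i\int_{\partial B_i}|\nabla v_k|^N\le C\varepsilon^N.$$
Pick $y_i\in v_k(\partial B_i)$ and set
$$w(x)=\Pi\Big(y_i+\frac{|x|}{r_i}\big(v_k(r_ix/|x|)-y_i\big)\Big)\quad\text{in }B_i.$$
Then $\int_{B_i}|\nabla w|^N\le Cr_i\int_{\partial B_i}|\nabla v_k|^N\le\gamma$. Hence $w$ is homotopic to $v_k$, and $w\in\mathcal F$. Finally, (5.3) and (5.4) give (5.2). ∎

Step 4 would displace the singularities of $v_0$ if they met the balls. This leaves one case untreated.

**Open Problem.** Let $p<N$ and let $\mathcal N$ be non-rigid. Does (1.7) hold for $\mathcal F=\mathcal C(v_0)$ with an arbitrary $v_0\in X$?

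## Appendix. Proof of Proposition 1.3

Let $Z$ be a relatively closed $\mathcal H^m$-null set outside which $u$ is continuous. Let $\varepsilon>0$ be small, depending on $\delta$ and $\mathbf M(S)$.

*Step 1. Reduction to discs.* By a *disc* we mean an oriented set $D=\Phi(\{0\}\times\overline B{}^m_r)$. Here $\Phi$ is an orientation preserving $C^1$ diffeomorphism from a neighborhood of $\{0\}\times\overline B{}^m_r$ in $\mathbb R^n\times\mathbb R^m$ onto an open subset of $\Omega\setminus Z$, and the differentials of $\Phi$ and $\Phi^{-1}$ have operator norm at most $1+\varepsilon$. When $m=0$, a disc is a point.

Up to an arbitrarily small mass, $S$ is a finite integer combination of disjoint compact subsets of oriented $C^1$ submanifolds, all avoiding $Z$. Enlarge these sets to disjoint relatively open sets of almost the same measure. By Vitali's theorem in charts, the open sets can be filled, up to small measure, by finitely many disjoint small discs.

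We obtain disjoint discs $D_j$ (with data $\Phi_j,r_j$), integers $q_j$ and points $e_j\in\mathbb S^n$ such that
$$S'=\sum_jq_jD_j\ \text{ satisfies }\ \mathbf M(S-S')\le\varepsilon,\qquad|u-e_j|<\varepsilon\text{ near }D_j.$$
Take smooth cut-offs $0\le\chi_j\le1$, equal to $1$ near $D_j$, with disjoint supports on which $|u-e_j|<\varepsilon$. Put
$$\tilde u=\Pi\Big(u+\sum_j\chi_j(e_j-u)\Big).$$
Then $\tilde u\in\mathcal R$, $\|\tilde u-u\|_{L^\infty}\le2\varepsilon$, and $\tilde u=e_j$ near $D_j$. By Lemma 2.1, $\tilde u\sim u$.

*Step 2. Insertion of dipoles.* Let $g=(g_j)$ be a family of smooth maps $g_j:\mathbb R^n\to\mathbb S^n$, with $g_j=e_j$ outside the unit ball. For small $\lambda>0$ define
$$V_\lambda^g\big(\Phi_j(t,s)\big)=g_j\Big(\frac t{\lambda(r_j-|s|)}\Big)\quad\text{if }|t|<\lambda(r_j-|s|),$$
and $V^g_\lambda=\tilde u$ elsewhere. The measure of these cones tends to $0$ with $\lambda$. In them, the $s$-gradient is at most $\lambda$ times the $t$-gradient. For two families $g,g'$, scale invariance in $t$ therefore gives
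$$\int_\Omega|\nabla(V_\lambda^g-V_\lambda^{g'})|^n\le(1+\lambda^2)^{n/2}(1+\varepsilon)^{2N}\sum_j\mathcal H^m(D_j)\int_{\mathbb R^n}|\nabla(g_j-g_j')|^n. \tag{A.1}$$

The bounded map $V^g_\lambda-\tilde u$ is locally Lipschitz outside $\bigcup\partial D_j$. This compact set is $\mathcal H^m$-null and $m\le N-1$, so it is removable for $W^{1,n}$. By (A.1) with $g'_j\equiv e_j$, we conclude that $V^g_\lambda\in\mathcal R$.

Let $b_j$ equal $V_\lambda^g$ in the $j$-th cone and $e_j$ elsewhere. Then $(V_\lambda^g)^*\omega=\tilde u^*\omega+\sum b_j^*\omega$. For a regular value $y\ne e_j$ of $g_j$, the level set $\{b_j=y\}$ consists of the graphs
$$t=\lambda(r_j-|s|)\,t_i,\qquad t_i\in g_j^{-1}(y),$$
each counted with the sign of the Jacobian of $g_j$ at $t_i$. Each graph is homotopic to $D_j$ with its boundary fixed, so the two agree on $\mathcal Z$. Lemma 2.2 gives $[b_j]=(\deg g_j)[D_j]$, and hence
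$$[V_\lambda^g]=[u]+\sum_j(\deg g_j)[D_j]. \tag{A.2}$$

*Step 3. Proof of (i).* Inverse stereographic projection has $n$-energy $\kappa_n$, and it can be made constant near infinity at an arbitrarily small cost. Using $|q_j|$ disjoint rescaled copies, reflected if $q_j<0$, we get $g_j$ of degree $q_j$ with
$$\int_{\mathbb R^n}|\nabla g_j|^n\le(\kappa_n+\varepsilon)|q_j|$$
(see, e.g., [12, Proposition 3.1]). Take $v_k=V^g_{1/k}$ for large $k$. Since $\sum|q_j|\mathcal H^m(D_j)\le\mathbf M(S)+\varepsilon$, assertion (i) follows from (A.2) and from (A.1) with $g'_j\equiv e_j$.

*Step 4. Proof of (ii).* By (A.1) and (A.2), it suffices to find $g_j$ of degree $q_j$ and $g_j'$ of degree $0$ with $\|\nabla(g_j-g_j')\|_{L^n}$ arbitrarily small. We use the idea of [10, 15].

After a rotation, $e_j=(0,\dots,0,1)$. Take smooth radial functions $\varphi,\psi:\mathbb R^n\to[0,\pi/2]$. We require $\varphi=\pi/2$ on $B_{1/2}$ and $\varphi=0$ outside $B_1$, while $\psi=\pi/2$ near $0$ and $\psi=0$ outside $B_{1/2}$. For a smooth $\sigma:\mathbb S^{n-1}\to\mathbb S^{n-1}$, set
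$$g^\pm(t)=\big(\sigma(t/|t|)\sin(\varphi\pm\psi),\ \cos(\varphi\pm\psi)\big).$$
The map $g^-$ stays in a hemisphere, so it has degree $0$. The map $g^+$ is a suspension of $\sigma$, so it has degree $q_j$ for a suitable $\sigma$. Finally, $g^--g^+=(0,2\sin\psi)$, and $\|\nabla\psi\|_{L^n}$ can be made arbitrarily small because $n\ge2$. ∎
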